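\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,longtable}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\Lp}{\mathbb L(\mathbf p)}
\newcommand{\kk}{\mathbf k}
\newcommand{\co}{\mathcal O}
\newcommand{\cB}{\mathcal B}
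\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{{\cdot}}

\begin{document}
\title[Equivariant relations for arbitrary finite groups]
{Admissible systems and equivariant relations between weighted projective lines
for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group may act on the category of coherent sheaves over a weighted
projective line by degree shifts, by automorphisms of the line, or by a mixture
of the two. We determine when the equivariant category again belongs to a
weighted projective line, for all actions, all weight types and all
characteristics. Apart from one case with two weights, these relations are
governed by certain tuples of affine permutations. After a simple reduction the
tuples fall into two infinite families and exactly 57 exceptional ramification
types, of degree at most 32.
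\end{abstract}
\maketitle

\section{Introduction}

The weighted projective lines of Geigle and Lenzing \cite{GL} are linked to one
another, and to curves of higher genus, by finite group actions on their
categories of coherent sheaves. For a weighted projective line $\X$ with string
group $\Lp$, Lenzing and Meltzer \cite{LM} proved that
$\Aut(\coh\X)=\Lp\rtimes\Aut(\X)$. Each of the two factors has been studied
separately. Finite subgroups of $\Aut(\X)$ give orbifold quotients of $\X$; see
\cite{Len}. Finite subgroups of $\Lp$, acting by degree shifts, give coverings
of $\X$; for tubular types see \cite{CCZ,CC,CCR}.

Chen, Lin, Ruan and Zhang \cite{CLRZ} showed that, for a finite subgroup
$H\subseteq\Lp$, the category $(\coh\X)^H$ belongs to a weighted projective line
precisely when $H$ is the kernel of an admissible homomorphism, that is, trivial
or of Cyclic or Klein type. Dong, Ruan and Zhang \cite{DRZ} then proved in
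characteristic zero that a strict action of any finite subgroup of
$\Aut(\coh\X)$ yields some weighted projective curve, and they computed its
genus and weights for degree-shift actions. Here we identify the curve for every
action, and we classify the cases of genus zero. This does not follow by
combining the results for the two factors, because a mixed action may pass from
one weighted projective line to another through a curve of large genus.

We need two notions, which are defined in full in Section~2. Let $\kk$ be an
algebraically closed field. A finite subgroup $H\subseteq\Lp$ defines an abelian
covering $\X_H\to\X$. A \emph{lifted pair} $(H,Q)$ consists of $H$ and a finite
group $Q\subseteq\Aut(\X)$, of order invertible in $\kk$, whose action is lifted
to $\X_H$. An \emph{admissible system} is a tuple of branch cycles in a group
$A\rtimes Q$, with $A$ abelian, describing a Galois cover $Z\to\mathbb P^1$ for
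which both $Z/A$ and $Z/Q$ are rational. Suitable weights on these two quotients
give the \emph{realizations} $(\X,\Y)$ of the system.

\begin{ThmA}
For weighted projective lines $\X$ and $\Y$ over $\kk$, the following are
equivalent:
\begin{enumerate}
\item $(\coh\X)^G\simeq\coh\Y$ for some action of a finite group $G$;
\item $\Y\cong[\X_H/Q]$ for some lifted pair $(H,Q)$ on $\X$.
\end{enumerate}
Given \textup{(2)}, one can take $G=H\rtimes Q$. Unless $\X$ has type $(p_1,p_2)$ with
$\chr\kk$ dividing both weights, the order of any $G$ as in \textup{(1)} is invertible in
$\kk$, and \textup{(1)} and \textup{(2)} are equivalent to
\begin{enumerate}
\item[(3)] $(\X,\Y)$ is a realization of an admissible system.
\end{enumerate}
\end{ThmA}

In the excepted case $H$ is cyclic, say of order $n$, and $\X_H$ is simply
$\X(p_1/n,p_2/n)$. In all other cases $A$ is the character group of $H$. A system
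is \emph{reduced} if $Q$ acts faithfully on $A$. Every admissible system comes
from a reduced one by the recipe of Lemma~\ref{lem:reduce}, so the next theorem
completes the classification, wild types included.

\begin{ThmB}
In a reduced admissible system, either $A$ is cyclic and $Q\subseteq\{\pm1\}$, or
the system has one of the $57$ types in Table~\ref{tab}. All these types occur.
Consequently the group $H$ in Theorem~A is cyclic or one of
\begin{gather*}
C_2^2,\quad C_2^3,\quad C_2^4,\quad C_3^2,\quad C_3^3,\quad C_4^2,\quad C_5^2,\\
C_4\times C_2,\quad C_6\times C_2,\quad C_9\times C_3,\quad
C_4\times C_2^2,\quad C_8\times C_2^2,
\end{gather*}
and in characteristic zero each of these groups arises.
\end{ThmB}

The Cyclic and Klein types of \cite{CLRZ} are the case $Q=1$, that is, one
infinite family and the first row of the table. Row~54, for instance, gives an
action of a group of order $768$ which leads from eight points of weight $8$ to
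sixteen points of weight $2$ and one of weight $3$. We classify ramification
types, from which the weights are read off; we do not count the connected
families of covers of each type.

Our basic tool, Lemma~\ref{lem:genus}, extends the two-point condition of
\cite[Lemma~3.2]{CLRZ}. We combine it with estimates of fixed point ratios, a
method that comes from the genus zero problem of Guralnick and Thompson
\cite{GT}. The ten rows in which $A$ is a simple module are primitive affine
covers of genus zero. Such covers were classified in work of Neubauer, completed
by Magaard, Shpectorov and Wang \cite{MSW}. We do not use that classification,
and the other rows are imprimitive. For equivariant categories of elliptic
curves and for non-faithful actions on varieties, compare \cite{BO}.

Section~2 contains the definitions. In Section~3 we classify the reduced
admissible systems. In Section~4 we compute the equivariant category of an
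arbitrary action. Section~5 derives the weight formulas and the two theorems, and
gives examples.

\section{Weighted projective lines and admissible systems}

\subsection{Weighted projective line}
A \emph{weighted projective curve} is a smooth projective curve with finitely
many weighted points, regarded as a root stack. It is determined by its category
of coherent sheaves. If a finite group of order invertible in $\kk$ acts
faithfully on it, the quotient stack is again a weighted projective curve, the
weights being multiplied by the orders of the stabilizers.

Let $\X$ be the weighted projective line with weights
$\mathbf p=(p_1,\dots,p_t)$, $p_i\ge2$, at the points
$\lambda_1,\dots,\lambda_t$. Its Picard group is
$\Lp=\langle\vec x_1,\dots,\vec x_t,\vec c\mid p_i\vec x_i=\vec c\,\rangle$.
We identify a torsion element $h=\sum l_i\vec x_i+l\vec c$ with the function
$\lambda_i\mapsto l_i/p_i\in\QZ$, whose values have sum zero.

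\subsection{Equivariant category}
An \emph{action} of a finite group $G$ on $\coh\X$ consists of $\kk$-linear
autoequivalences $F_g$ and associative isomorphisms $F_gF_h\cong F_{gh}$. It
need not be strict or faithful. The objects of $(\coh\X)^G$ are the sheaves $M$
with compatible isomorphisms $M\cong F_gM$. By \cite{LM}, every $\kk$-linear
autoequivalence is isomorphic to $\co(h)\otimes s_*(-)$ for a unique pair
$(h,s)\in\Lp\rtimes\Aut(\X)$. Here $\Aut(\X)$ consists of the automorphisms of
$\mathbb P^1$ that preserve the weights. The automorphisms of the identity
functor are scalars.

\subsection{Lifted pair}
For a finite subgroup $H\subseteq\Lp$ put
$\X_H=\Spec_{\X}\bigoplus_{h\in H}\co(h)$. This is a torsor over $\X$ under the
group scheme dual to $H$, and its global functions are constant. If $|H|$ is
invertible in $\kk$, then $\X_H$ is a weighted projective curve, \'etale and
Galois over $\X$ with group $\Hom(H,\kk^\times)$. By Kummer theory every
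connected abelian \'etale cover of invertible degree has this form. If $t=2$ and
$|H|=n$, then $\Lp/H=\mathbb L(p_1/n,p_2/n)$, so $\X_H=\X(p_1/n,p_2/n)$ in every
characteristic.

\begin{defn}
A \emph{lifted pair} $(H,Q)$ consists of such an $H$, a finite subgroup
$Q\subseteq\Aut(\X)$ of order invertible in $\kk$, and an action of $Q$ on
$\X_H$ for which $\X_H\to\X$ is equivariant.
\end{defn}

Since $\Hom(\co(h),\co(h'))=0$ for distinct $h,h'\in H$, the group $Q$ then
permutes the summands $\co(h)$.

\subsection{Admissible system}
Let $Q$ be a finite group and $A$ a $\Z Q$-module of finite order $n$. The group
$E=A\rtimes Q$ acts on $A$ by affine maps. A \emph{system} is a finite tuple
$(g_w)$ that generates $E$ and has product $1$. Identity entries may be added or
removed freely. We write $s_w\in Q$ for the linear part of $g_w$, and put
\[
e_w=\operatorname{ord}s_w,\quad a_w=g_w^{e_w}\in A,\quad
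m_w=\operatorname{ord}a_w,\quad
\delta_w=\tfrac1n\,\#\{\text{cycles of $g_w$ on $A$}\}.
\]

\begin{defn}
A system is \emph{spherical} if $\sum(1-1/e_w)=2-2/|Q|$. It is
\emph{admissible} if moreover $\sum(1-\delta_w)=2-2/n$. It is \emph{reduced} if
$Q$ acts faithfully on $A$.
\end{defn}

By the classification of finite rotation groups, the nontrivial $e_w$ of a
spherical system form one of the signatures
\begin{equation}\label{eq:sig}
(),\quad(e,e),\quad(2,2,e),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\end{equation}
Accordingly $Q=\langle s_w\mid s_w^{e_w},\prod s_w\rangle$ is $1$, $C_e$, the
dihedral group $D_e$ of order $2e$, $\mathsf A_4$, $\mathsf S_4$ or
$\mathsf A_5$. By this presentation, a tuple with product $1$ that lifts
$(s_w)$ generates $E$ if and only if
\begin{equation}\label{eq:gen}
\text{the elements $a_w$ generate $A$ as a $Q$-module.}
\end{equation}

Dividing $Q$ by the kernel of its action on $A$ gives the \emph{reduction} of a
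system. It is admissible if the system is, since a quotient of a rational curve
is rational.

\begin{lem}\label{lem:reduce}
Let $(\bar g_w)$ be a reduced admissible system, with invariants
$\bar e_w,\bar a_w$. The admissible systems with this reduction correspond to
the signatures $(e_w)$ from \eqref{eq:sig} such that $\bar e_w\mid e_w$ for all
$w$ and the elements $(e_w/\bar e_w)\bar a_w$ generate the module $A$.
\end{lem}

\begin{proof}
The divisibility says that the group $Q$ of the signature maps onto $\bar Q$ by
$s_w\mapsto\bar s_w$. Then $A\rtimes Q=\bar E\times_{\bar Q}Q$, and necessarily
$g_w=(\bar g_w,s_w)$. Now apply \eqref{eq:gen}.
\end{proof}

\section{Classification of admissible systems}

The results of this section concern finite groups only, so we may realize
systems over $\mathbb C$.

\subsection{The two-point condition}
A spherical system describes an $E$-cover $Z\to\mathbb P^1_{\mathbb C}$ with
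$X=Z/A\cong\mathbb P^1$. By Riemann--Hurwitz, it is admissible if and only if
$Y=Z/Q$ has genus zero. Put $H=\Hom(A,\QZ)$, and for $x\in X$ let $a_x\in A$ be
the canonical inertia generator. We identify $\chi\in H$ with the function
$x\mapsto\chi(a_x)$ on $X$. This is injective and $Q$-equivariant, and the values
of $\chi$ have sum zero. At a point over $w$ the values of all $\chi$ form the
group $\frac1{m_w}\Z/\Z$. Let $B\subset X$ be the union of the supports.

Let $Q_\chi$ be the stabilizer of $\chi$, and call $\chi$ \emph{regular} if
$Q_\chi=1$. Extend $\chi$ by zero on $Q_\chi$ to a character $\tilde\chi$ of
$A\rtimes Q_\chi$. Let $\mu(\chi)$ be the number of branch points of the cyclic
cover $Z/\ker\tilde\chi\to X/Q_\chi\cong\mathbb P^1$. For $\chi\neq0$ we have
$\mu(\chi)\ge2$.

\begin{lem}\label{lem:genus}
For a spherical system,
\[
2g(Y)=\sum_{\chi\in(H\setminus0)/Q}(\mu(\chi)-2).
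\]
Hence the system is admissible if and only if $\mu(\chi)=2$ for all $\chi\ne0$.
\end{lem}

\begin{proof}
Decomposing under $A$ gives
$H^1(Y,\mathbb C)=\bigoplus_{\chi\in H/Q}(H^1(Z,\mathbb C)_\chi)^{Q_\chi}$. The
term $\chi=0$ vanishes because $X$ is rational. Any other term is the
$\tilde\chi$-eigenspace in the first cohomology of the cyclic cover above. By the
Chevalley--Weil formula it has dimension $\mu(\chi)-2$.
\end{proof}

\begin{lem}\label{lem:tools}
An admissible system has the following properties.
\begin{enumerate}
\item The support of $\chi\in H$ consists of at most two $Q_\chi$-orbits. A
nonzero regular element has exactly two points in its support.
\item Every submodule of $H$, that is, every quotient of $A$, carries an
admissible system.
\item If $0\ne\chi\in H^Q$, then $\tilde\chi$ is nonzero on exactly two entries,
and these have no fixed point on $A$. Either $H^Q$ is cyclic, and then the two
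entries map to generators of $A/[A,Q]$, or $H^Q\cong C_2^2$ and three entries
are involved.
\item If $A=A'\oplus C_k$ with trivial action on $C_k$, $k>1$, then the two
entries that are nontrivial on $C_k$ have together exactly two cycles on $A'$ of
length not divisible by $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (2) follow from Lemma~\ref{lem:genus}. An element with a fixed point is
conjugate into $Q$, so it is killed by $\tilde\chi$. An abelian Galois cover
$\mathbb P^1\to\mathbb P^1$ is cyclic with two totally ramified points, or has
group $C_2^2$ and three branch points. This gives (3). In (4), the cycles in
question are the branch points of the cyclic cover $Y\to Z/(C_k\times Q)$.
\end{proof}

\subsection{Counting cycles}
For $s\in Q$ put $d(s)=|[A,s]|=[A:A^s]=[H:H^s]$, where $[A,s]=(s-1)A$. The
subgroup generated by elements $s,s',\dots$ has commutator
$[A,s]+[A,s']+\cdots$ with $A$. In an extension of modules, $d(s)$ is at least
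the product of its values on the submodule and the quotient. For an involution
on an elementary abelian $2$-group, $d(s)^2\le n$.

An affine map with linear part $s$ has $0$ or $n/d(s)$ fixed points, and it has
a fixed point if its order is prime to $n$. A power of $g_w$ with a fixed point
has order prime to $m_w$, since otherwise a further power would be a nonzero
translation. Burnside's lemma therefore gives
\begin{equation}\label{eq:delta}
\delta_w\le\frac1{e_wm_w}
\sum_{\substack{s\in\langle s_w\rangle\\(\operatorname{ord}s,m_w)=1}}\frac1{d(s)}
\le\frac{\beta_w}{m_w},\qquad
\beta_w:=\frac1{e_w}\sum_{s\in\langle s_w\rangle}\frac1{d(s)}.
\end{equation}
The first inequality is an equality if $g_w$ has a fixed point, if
$(e_w,n)=1$, or if every prime factor of $e_w$ divides $m_w$. Note that
$n\beta_w$ is the number of orbits of $s_w$ on $A$.

Using braid moves, we list first the entries with $s_w\ne1$, in the order of
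\eqref{eq:sig}. They are followed by $r$ nonzero translations. For noncyclic $Q$,
admissibility reads
\begin{equation}\label{eq:RH}
\Sigma:=\delta_1+\delta_2+\delta_3=1+\frac2n+\sum_{j=4}^{r+3}\Big(1-\frac1{m_j}\Big).
\end{equation}
In particular $\Sigma>1$. If $r\geq1$, then $\Sigma>\frac32$, and even
$\Sigma>\frac53$ when $n$ is odd.

\subsection{The list}
The \emph{type} of a system consists of the groups $Q$ and $A$ and the cycle
types of the entries on $A$, each labelled by $e_w$.

\begin{thm}\label{thm:list}
The reduced admissible systems with $A$ cyclic are those of the power maps
$x^n$, where $Q=1$, and of the Chebyshev polynomials of degree $n\ge3$, where
$Q=\{\pm1\}$. The types of the reduced admissible systems with $A$ noncyclic are
exactly those in Table~\ref{tab}.
\end{thm}

In the table the translations follow the semicolon. The last three columns
construct a system of each type, as follows. Embed $Q$ in a symmetric group
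$\mathsf S_k$. For $C_e$ take $s_1=s_2^{-1}=(1\,2\cdots e)$. Otherwise take
$s_3=(s_1s_2)^{-1}$ and
\[
\begin{array}{c|ccccc}
Q&D_2&D_e\ (e\ge3,\ i\in\Z/e)&\mathsf A_4&\mathsf S_4&\mathsf A_5\\\hline
s_1&(12)(34)&i\mapsto3-i&(12)(34)&(12)&(12)(34)\\
s_2&(13)(24)&i\mapsto2-i&(234)&(234)&(135)
\end{array}
\]
Let $P=\Z^k$ have basis $\ep_i$, let $P^0$ be its sum-zero sublattice, and write
$u=\sum\ep_i$ and $\ep_{ij}=\ep_i+\ep_j$. Put
\[
P_c=P/cP,\quad N_c=P_c/\langle u\rangle,\quad L_c=P/(cP^0+\Z u),\quad
K=P/(2P^0+4P),
\]
where $\langle\ \rangle$ denotes the submodule generated. Let $R$ be the
$\F_2$-space with basis $1,\theta$, interchanged by the odd permutations. A
superscript $-$ denotes the twist by the sign.

Given $M$, $b$ and $ij$ from the table, let $A=\langle b\rangle\subseteq M$.
Start from the tuple of linear parts, with the identity entries placed so that
positions $i$ and $j$ are cyclically adjacent. Between these two positions insert
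the translations by $-b$ and by $b$, and absorb one into each neighbour. The
product is still $1$. For $w=i,j$, the new entry has the cycle type of
$y\mapsto s_wy+b$, and $a_w=\pm\sum_{s\in\langle s_w\rangle}sb$. The other
entries are linear. From this one reads off the cycle types and checks
\eqref{eq:gen}.

For example, in row~54 we have $A=L_2\cong C_8\times C_2^2$. The group
$[A,s_1]$ is generated by $\ep_1-\ep_2$ and has order $2$, so $g_1$ has type
$2^81^{16}$. The element $a_2=\pm3\ep_1$ has order $8$ and generates $A$, and
$d(s_2)=4$, so $g_2$ has type $24\dd8$. Finally $a_3=\pm u=0$, and $g_3$ induces a
$4$-cycle on $A/[A,Q]=\Z/4$, so it has type $4^8$. The indices add up to
$8+30+24=2\cdot32-2$.

Two rows are constructed separately. Row~1 consists of the three nonzero
elements of $C_2^2$. Row~4 comes from row~3 by adding a trivial summand $\Z/2$ on
which exactly $g_2$ and $g_3$ are nontrivial.

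{\small
\begin{longtable}{|r|c|c|l|c|c|c|}
\caption{Reduced admissible systems with $A$ noncyclic}\label{tab}\\
\hline &$Q$&$A$&cycle types&$M$&$b$&$ij$\\\hline\endfirsthead
\hline &$Q$&$A$&cycle types&$M$&$b$&$ij$\\\hline\endhead
1&$1$&$C_2^2$&$;\ 2^2,\ 2^2,\ 2^2$&&&\\\hline
2&$C_2$&$C_2^2$&$4,\ 2\dd1^2;\ 2^2$&$P_2$&$\ep_1$&13\\
3&&$C_2^2$&$2\dd1^2,\ 2\dd1^2;\ 2^2,\ 2^2$&$P_2$&$\ep_1$&34\\
4&&$C_2^3$&$2^21^4,\ 2^4;\ 2^4,\ 2^4$&&&\\
5&&$C_4\times C_2$&$4^2,\ 2^21^4;\ 4^2$&$K$&$\ep_1$&13\\
6&&$C_3^2$&$6\dd3,\ 2^31^3;\ 3^3$&$P_3$&$\ep_1$&13\\\hline
7&$C_3$&$C_2^2$&$3\dd1,\ 3\dd1;\ 2^2$&$N_2$&$\ep_1$&13\\
8&&$C_2^3$&$6\dd2,\ 3^21^2;\ 2^4$&$P_2$&$\ep_1$&13\\
9&&$C_3^2$&$3^3,\ 3^21^3;\ 3^3$&$N_3$&$\ep_1$&13\\\hline
10&$C_4$&$C_2^3$&$4^2,\ 4\dd2\dd1^2;\ 2^4$&$N_2$&$\ep_1$&13\\\hline
11&$D_2$&$C_2^3$&$2^21^4,\ 2^21^4,\ 2^21^4;\ 2^4,\ 2^4$&$N_2$&$\ep_1$&45\\
12&&$C_2^3$&$2^21^4,\ 2^21^4,\ 4^2;\ 2^4$&$N_2$&$\ep_1$&34\\
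13&&$C_4\times C_2$&$2^21^4,\ 2^21^4,\ 2^4;\ 4^2$&$K/\langle\ep_{14}\rangle$&$\ep_1$&34\\
14&&$C_3^2$&$2^31^3,\ 2^31^3,\ 2^41;\ 3^3$&$P_3$&$\ep_1-\ep_4$&34\\\hline
15&$D_3$&$C_2^2$&$4,\ 2\dd1^2,\ 3\dd1$&$N_2$&$\ep_1$&13\\
16&&$C_2^2$&$2\dd1^2,\ 2\dd1^2,\ 3\dd1;\ 2^2$&$N_2$&$\ep_1$&34\\
17&&$C_2^3$&$4^2,\ 2^21^4,\ 6\dd2$&$P_2$&$\ep_1$&13\\
18&&$C_2^3$&$2^21^4,\ 2^4,\ 3^21^2;\ 2^4$&$P_2$&$\ep_1$&24\\
19&&$C_2^3$&$2^21^4,\ 2^21^4,\ 6\dd2;\ 2^4$&$P_2$&$\ep_1$&34\\
20&&$C_3^2$&$6\dd3,\ 2^31^3,\ 3^3$&$N_3$&$\ep_1$&13\\
21&&$C_3^2$&$2^31^3,\ 2^31^3,\ 3^21^3;\ 3^3$&$P_3$&$\ep_1-\ep_2$&14\\
22&&$C_6\times C_2$&$12,\ 2^31^6,\ 3^4$&$L_2$&$\ep_1$&13\\
23&&$C_4^2$&$8^2,\ 2^61^4,\ 3^51$&$N_4$&$\ep_1$&13\\
24&&$C_4\times C_2^2$&$4^4,\ 2^41^8,\ 12\dd4$&$K$&$\ep_1$&13\\
25&&$C_2^4$&$4^4,\ 2^61^4,\ 6^22^2$&$N_2\oplus R$&$(\ep_1,1)$&13\\
26&&$C_2^4$&$2^61^4,\ 2^61^4,\ 3^51;\ 2^8$&$N_2\oplus N_2$&$(\ep_1,\ep_2)$&34\\
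27&&$C_5^2$&$10^25,\ 2^{10}1^5,\ 3^81$&$N_5$&$\ep_1$&13\\
28&&$C_9\times C_3$&$18\dd9,\ 2^91^9,\ 3^9$&$L_3$&$\ep_1$&13\\\hline
29&$D_4$&$C_2^3$&$2^21^4,\ 2^4,\ 4\dd2\dd1^2;\ 2^4$&$N_2$&$\ep_1$&24\\
30&&$C_2^3$&$2^21^4,\ 2^21^4,\ 4^2;\ 2^4$&$N_2$&$\ep_1$&34\\
31&&$C_2^4$&$2^41^8,\ 2^61^4,\ 4^4;\ 2^8$&$N_2\oplus R$&$(\ep_1,1)$&34\\
32&&$C_3^2$&$2^31^3,\ 6\dd3,\ 4^21$&$P_3$&$\ep_1-\ep_3$&23\\
33&&$C_3^3$&$2^{12}1^3,\ 6^33^3,\ 4^62\dd1$&$N_3$&$\ep_1$&23\\\hline
34&$D_5$&$C_2^4$&$4^4,\ 2^61^4,\ 5^31$&$N_2$&$\ep_1$&13\\\hline
35&$D_6$&$C_3^2$&$6\dd3,\ 2^31^3,\ 6\dd2\dd1$&$P_3$&$\ep_{12}-\ep_{45}$&13\\
36&&$C_3^3$&$6^33^3,\ 2^91^9,\ 6^43$&$P_3$&$\ep_{12}-\ep_{45}+u$&13\\
37&&$C_2^4$&$2^61^4,\ 4^4,\ 6^23\dd1$&$P_2$&$\ep_{13}$&23\\\hline
38&$\mathsf A_4$&$C_2^3$&$2^21^4,\ 6\dd2,\ 6\dd2$&$N_2$&$\ep_1$&23\\
39&&$C_2^4$&$2^61^4,\ 6^22^2,\ 6^22^2$&$P_2$&$\ep_1$&23\\
40&&$C_2^3$&$2^21^4,\ 3^21^2,\ 3^21^2;\ 2^4$&$P_2$&$\ep_{23}$&24\\
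41&&$C_2^4$&$2^61^4,\ 3^41^4,\ 3^41^4;\ 2^8$&$P_2\oplus P_2$&$(\ep_{23},\ep_{34})$&24\\
42&&$C_3^3$&$2^{12}1^3,\ 9^3,\ 3^81^3$&$P_3$&$\ep_1-\ep_2$&12\\\hline
43&$\mathsf S_4$&$C_2^3$&$2^21^4,\ 3^21^2,\ 4\dd2\dd1^2;\ 2^4$&$P_2$&$\ep_{13}$&34\\
44&&$C_2^4$&$2^41^8,\ 3^41^4,\ 4^22^4;\ 2^8$&$P_2\oplus R$&$(\ep_{13},1+\theta)$&34\\
45&&$C_2^3$&$4^2,\ 3^21^2,\ 4\dd2\dd1^2$&$P_2$&$\ep_{23}$&12\\
46&&$C_2^4$&$4^4,\ 3^41^4,\ 4^32\dd1^2$&$P_2\otimes R$&$\ep_{23}{\otimes}1+\ep_{34}{\otimes}\theta$&12\\
47&&$C_2^3$&$2^4,\ 6\dd2,\ 4\dd2\dd1^2$&$N_2$&$\ep_3$&12\\
48&&$C_2^4$&$2^8,\ 6^22^2,\ 4^32\dd1^2$&$P_2$&$\ep_3$&12\\
49&&$C_4\times C_2^2$&$2^8,\ 12\dd4,\ 4^22^21^4$&$(K/\langle u\rangle)^-$&$\ep_3$&12\\
50&&$C_2^3$&$2^21^4,\ 6\dd2,\ 4^2$&$N_2$&$\ep_1$&23\\
51&&$C_2^4$&$2^61^4,\ 6^22^2,\ 4^4$&$N_2\oplus R$&$(\ep_1,1)$&23\\
52&&$C_2^4$&$2^41^8,\ 6^22^2,\ 8^2$&$P_2$&$\ep_1$&23\\
53&&$C_4\times C_2^2$&$2^41^8,\ 12\dd4,\ 4^4$&$K/\langle u\rangle$&$\ep_1$&23\\
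54&&$C_8\times C_2^2$&$2^81^{16},\ 24\dd8,\ 4^8$&$L_2$&$\ep_1$&23\\
55&&$C_3^3$&$2^91^9,\ 9^3,\ 4^62\dd1$&$P_3$&$\ep_1-\ep_2$&12\\
56&&$C_3^3$&$2^{12}1^3,\ 3^81^3,\ 12^23$&$P_3^-$&$\ep_2-\ep_3$&23\\\hline
57&$\mathsf A_5$&$C_2^4$&$2^61^4,\ 6^22^2,\ 5^31$&$N_2$&$\ep_2$&23\\\hline
\end{longtable}}

It remains to prove that the list is complete. In the rest of this section the
system is reduced and admissible. In each case we determine enough of the
numbers $m_w$, $\delta_w$ and $d(s)$ for the cycle types to follow by counting
fixed points.

For cyclic or dihedral $Q$, let $\rho$ generate the rotation group $C_e$. We call
its two fixed points on $X$ the \emph{poles}, and put $z=\rho^{e/2}$ if $e$ is
even. If $Q=D_e$ and $r=0$, then $m_1>1$ or $m_2>1$, since otherwise $B$ consists
of poles and $\rho$ acts trivially. For $Q=\mathsf A_4,\mathsf S_4,\mathsf A_5$,
let $V$ be the Klein group of a subgroup $\mathsf A_4$ containing $s_2$, let
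$1\ne v\in V$, and put $D=d(s_2)$.

\subsection{Cyclic cases}
If $A\neq0$ is cyclic, a generator of $H$ is regular. So $B$ consists of two
points and $Q$ acts by $\pm1$. This gives the two infinite families. From now on
$A$ is noncyclic. For $Q=1$, Lemma~\ref{lem:tools}(3) gives row~1.

Let $Q=C_2$. If $g(Z)\ge2$, then $Q$ is generated by the hyperelliptic
involution, which is central; this contradicts faithfulness. So $g(Z)\le1$, and
$Z\to X$ has signature $(2,2,2)$, $(4,4,2)$, $(3,3,3)$ or $(2,2,2,2)$. In the
first three cases $A$ is $C_2^2$, $C_4\times C_2$ or $C_3^2$, and $Q$ interchanges
two points of $B$ and fixes the third. These are rows 2, 5 and 6. In the last
case $A$ is $C_2^2$ or $C_2^3$, and $\delta_1+\delta_2=\frac r2+\frac2n$. If
$r=1$, then $m_1=m_2=2$ and $\delta_1+\delta_2=\frac12$, which is too small. So
$r=2$, and we get rows 3 and 4.

\emph{Until Section~\ref{sec:mixed}, $A$ is an $\ell$-group for a prime $\ell$.}
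A cyclic group $C$ acting faithfully on $H$ then has an orbit of length $|C|$.
Indeed, split $H$ into $C$-stable summands on which each subgroup of prime order
different from $\ell$ acts trivially or without nonzero fixed points. In each
summand choose a nonzero element, moved by the subgroup of order $\ell$ if
possible, and add these elements.

Let $Q=C_e$ with $e\ge3$. A regular element has the form $\chi=c[x]-c[y]$, with
$x$ not a pole. If $y$ is a pole, then $\chi+\rho\chi$ is regular, so $c=\frac12$.
Moreover $e=3$, since otherwise $\chi+\rho\chi+\rho^2\chi$ is regular with four
support points. If $y$ is not a pole, then $y=\rho^{\pm1}x$. For otherwise
$\chi+\rho\chi$ has four support points, so $e$ is even and $z$ fixes it. But
$zx=y$ would imply $z\chi=\chi$, while $zx=\rho x$ or $zx=\rho y$ would imply
$e=2$.

We may therefore fix $\chi=c[x]-c[\rho x]\in H$, and $H$ contains the group $H'$
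of all sum-zero functions $Qx\to\Z c$. No regular element involves another free
orbit, as we see by adding it to $\chi$. The function $(c,-c,c,-c,0,\dots)$
excludes $e\ge5$. The function $(c,c,-2c,0,\dots)$ shows that $c$ has order $2$,
or that $e=3$ and $c$ has order $3$. If $\varphi\in H$ is not regular, then
$\chi+\varphi$ is regular. For $e=4$, or $e=\ell=3$, this sum has at least two
support points on $Qx$, and exactly two only if $\varphi$ has values in $\Z c$
there. So $H=H'$, which gives rows 10 and 9. For $e=3$ and $\ell=2$ we have
$[H,Q]=H'$, and a nonzero $\varphi\in H^Q$ must equal $\frac12$ on $Qx$ and at one
pole, and vanish elsewhere. Thus $|H^Q|\le2$, which gives rows 7 and 8.

\subsection{Odd primes}
Let $\ell$ be odd. If $e_i=2$, then $\delta_i=(1+1/d(s_i))/(2m_i)$.

\subsubsection{The group $D_2$}
Let $H_i$ be the eigenspace with kernel $\langle s_i\rangle$. At least two of
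these are nonzero, say $H_1$ and $H_2$. If $r=0$, then $H_i$ is supported on the
two fixed points of $s_i$, and $H_1+H_2$ contains a regular element with four
support points. So $r\ge1$. Now \eqref{eq:RH} forces $r=1$ and $m_1=m_2=m_3=1$.
Hence $H^Q=0$ and each $H_i$ is cyclic. Also $H_3=0$, since otherwise all
$d(s_i)\ge9$ and $\Sigma\le\frac53$. If $h_1\ge h_2$ are the orders of $H_1$ and
$H_2$, then $m_4=h_1$, and \eqref{eq:RH} becomes $(1-3/h_1)(1-1/h_2)=0$. This is
row~14.

\subsubsection{The groups $D_e$ with $e\ge3$}
If a rotation $s$ has $d(s)=\ell$, then $\rho$ acts on $[A,s]$ by $\pm1$. So $s$
has order $\ell$, or else $s=z$ and $4\nmid e$. All other nontrivial rotations
have $d(s)\ge\ell^2$, and $d(s)\ge81$ if $\ell=3$ and $s$ has order $5$. This
gives the following upper bounds for $\beta_3$:
\[
\begin{array}{ll}
\ell\ge7:&\frac{17}{49};\\[2pt]
\ell=5:&\frac9{25}\text{ for }e=3,5,\text{ and }\frac7{25}\text{ otherwise};\\[2pt]
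\ell=3:&\frac59,\ \frac13,\ \frac{10}{27}\text{ for }e=3,4,6,\text{ and }
\frac7{27}\text{ otherwise}.
\end{array}
\]

Let $\ell\ge5$. Then $\Sigma\le\frac{39}{25}$, so $r=0$ and
$\delta_1+\delta_2\le\frac12(1+1/\ell)^2$. The inequality $\Sigma>1$ forces
$\ell=5$, $e\in\{3,5\}$, $m_3=1$ and $\{m_1,m_2\}=\{1,5\}$. So $B$ is a regular
$e$-gon. If $e=5$, then $H^\rho\ne0$ consists of constants, so $g_3$ has no fixed
point by Lemma~\ref{lem:tools}(3), and $\delta_3=\frac15$ is too small. The case
$e=3$ is row~27.

Let $\ell=3$ and $r\ge1$. Then $r=1$, $m_1=m_2=m_3=1$ and $\delta_3>\frac13$, so
$e\in\{3,6\}$. For $e=6$, the inequality $\Sigma>\frac53$ requires
$d(s_1)=d(s_2)=d(z)=3$. But then $\rho^2$, and hence both $s_i$, act
nontrivially on $A^z$, while one $s_i$ also inverts $[A,z]$. This is a
contradiction. For $e=3$, the entry $g_3$ has a fixed point, so $A=[A,Q]$. Also
$d(s_1)=d(s_2)=3$, so $n=9$. This is row~21.

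Let $\ell=3$ and $r=0$. If $m_3>1$, then $\delta_3\le\frac19$ by
\eqref{eq:delta}. Hence $\Sigma>1$ forces, up to symmetry, $m:=m_1>1$ and
$m_2=m_3=1$. So $B$ is a regular $e$-gon.

We claim that $e\in\{3,4,6\}$. If both $d(s_i)\ge9$, this follows from
$\delta_1+\delta_2\le\frac{20}{27}$. Suppose that $d(s)=3$ for a reflection $s$.
Each $\gamma\in\langle\rho^2\rangle$ is a product of two conjugates of $s$, so
$[A,\gamma]$ is elementary of order at most $9$. If $\gamma$ is a $3$-element,
this gives $(\gamma-1)^3=3(\gamma-1)=0$, so $\gamma^3=1$. If some
$\gamma\ne1$ has order prime to $3$, then $Q$ acts on $[A,\gamma]\cong C_3^2$
through $D_4$. In that case $s$, and hence $\rho^2$, acts trivially on the
complement $A^\gamma$, so $e=4$. This proves the claim.

For $e=3$, the group $H^Q=H^\rho$ has order $3$. So $g_3$ has no fixed point,
$\delta_3=\frac13$, and $n\le3d(s_1)^2$. If $m=3$ we get row~20. If $m\ge9$, then
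$\Sigma>1$ forces $d(s_1)=3$, and \eqref{eq:RH} gives $n=3m\le27$. This is row~28.

For $e=4$, the group $[H,z]$ contains the nine functions $(a,b,-a,-b)$ killed by
$3$. If there is nothing else in $H$, we get row~32. Otherwise $d(s_2)\ge9$,
because $s_2$ inverts $H^z$. Then $\delta_1>\frac19$, so $m=3$, and we get
row~33.

For $e=6$, an element of $[H,z]$ or of $H^z$ is determined by its values
$(a,b,c)$ on a fixed inscribed triangle. The group $[H,z]$ contains
$\alpha=(\frac13,\frac13,\frac13)$. A nonconstant triple in $[H,z]$ has
stabilizer of order at most $2$, so it has a zero entry. Applying this to its
translates by $\Z\alpha$ gives $\{a,b,c\}=\{0,\frac13,\frac23\}$. If $H^z$
contained a nonconstant triple, it would be noncyclic and would contain
$(\frac13,-\frac13,0)$. Adding $\alpha$ would give, up to symmetry, the regular
function $\frac13(-1,1,1,0,0,-1)$ on the hexagon, which is impossible. So
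$H^z$ consists of constants and $|H^z|\le3$. By faithfulness $[H,z]$ contains a
nonconstant triple, and so has order $9$. We get rows 35 and 36.

\subsubsection{The polyhedral groups}
The group $[A,V]$ is a sum of three eigenspaces permuted by $s_2$. So $d(v)$ is a
square, and $d(v),D\ge\ell^2$. Two $5$-cycles generate $\mathsf A_5$, so a
$5$-cycle has $d\ge\ell^2$; for $\ell=3$ it has $d\ge81$. We obtain these bounds
for $(\beta_1,\beta_2,\beta_3)$:
\[
\begin{array}{c|ccc}
&\mathsf A_4&\mathsf S_4&\mathsf A_5\\\hline
\ell\ge5&\frac1{25}(13,9,9)&\frac1{25}(15,9,7)&\frac1{25}(13,9,\frac{29}5)\\[2pt]
\ell=3&\frac1{27}(15,11,11)&\frac1{27}(18,11,9)&\frac1{27}(15,11,\frac{17}3)
\end{array}
\]
Hence $r=0$, and some $m_i\ge\ell$. If $Q=\mathsf S_4$ and $m_1=m_2=1$, then $B$
is an octahedron and $[H,V]$ contains the rotation representation modulo $\ell$.
In that case $d(s_1)\ge\ell^2$, so $\beta_1$ obeys the bound listed for
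$\mathsf A_4$. For $\ell\ge5$ it now follows that $\Sigma\le1$, a contradiction.

So $\ell=3$. Since $\delta_i=1/(3m_i)$ when $e_i=3$ and $m_i>1$, the bounds give
$m_1=1$, and exactly one of $m_2,m_3$ exceeds $1$. For $\mathsf A_4$ that one
equals $3$, so $B$ is a tetrahedron and we get row~42.

For $\mathsf S_4$ with $m_2>1$ we need $d(s_1)=3$. As $g_1$ and $g_3$ have fixed
points, $A=[A,Q]$. This group is elementary of order at most $27$, and we get
row~55. For $\mathsf S_4$ with $m_3>1$ we need $m_3=3$, and $g_2$ must have a
fixed point. So $H^Q=0$. Then $H^V=0$, since otherwise $H^V$ would contain a
nonzero $s_2$-invariant function, which is constant. This is row~56.

For $\mathsf A_5$ we need $m_3>1$ and $d(v)=D=9$, and $g_2$ must have a fixed
point. Then $A=[A,Q]$ has order at most $81\le d(s_3)$. So $a_3\in A^{s_3}=0$, a
contradiction.

\subsection{The prime 2}
Let $\ell=2$. If $e_i=2$, then $\delta_i=\frac12+\frac1{2d(s_i)}$ when $g_i$ has a
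fixed point, and $\delta_i=1/(2m_i)$ otherwise. If $e_i=3$, then $d(s_i)$ is a
power of $4$ and $\delta_i=(1+2/d(s_i))/(3m_i)$. For $s$ of order $4$, the
surjection $1+s\colon[A,s]\to[A,s^2]$ has a nonzero kernel, so
$d(s)\ge2d(s^2)$. Hence $\beta_i\le\frac12$ whenever $4\mid e_i$. If $e_i=4$, then
$\delta_i\le\frac38$ unless $d(s_i^2)=2$ and $g_i$ has a fixed point.

Suppose that $A$ has a unique maximal submodule $A_0$, of index $2$. We then call
an entry $y\mapsto sy+b$ \emph{odd} if $b\notin A_0$; such a $b$ generates the
module $A$. By Lemma~\ref{lem:tools}(3) exactly two entries are odd, and they
have no fixed point.

\subsubsection{The groups $D_e$ with $e$ a power of $2$}
The group $E^{\rm ab}=A/[A,Q]\times C_2^2$ needs at least three generators, so
$r\ge1$. We note that $\F_2D_2$ has just two faithful quotient modules. One has
order $8$ and all $d(s_i)=2$; the other has order $16$ and all $d(s_i)=4$.

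If $r\ge2$, then $\Sigma>2$. This forces $e=2$, $r=2$ and $m_4=m_5=2$, and
$g_1,g_2,g_3$ have fixed points. So $A$ is elementary and $H^Q$ is cyclic. By
Nakayama's lemma $A$ is a quotient of $\F_2Q$, and \eqref{eq:RH} gives row~11.

Let $r=1$. Then $A/[A,Q]$ is cyclic, so $A_0$ exists. The entry $g_4$ is odd,
since $E/A_0\cong C_2^3$ is not generated by two elements. Thus $A$ has exponent
$m_4$, and $\Sigma=2-1/m_4+2/n$. Let $b$ be the translation part of the other odd
entry.

Suppose that $e=2$, with $g_3$ odd. If $m_4=2$, then $(1+s_3)b\ne0$, so
$\delta_3=\frac14$, and we get row~12. If $m_4\ge4$, then $\Sigma>\frac74$ gives
$m_3=1$ and, say, $d(s_1)=2$. So $s_3=-1$ and
$A=\Z b\oplus[A,s_1]\cong C_{m_4}\times C_2$. Now $d(s_2)=m_4/2$ and
$2=\Sigma\le\frac74+1/m_4$. This gives row~13.

Suppose that $e\ge4$ and a reflection entry, say $g_1$, is odd. Then
$\Sigma\le\frac74$, so $m_4=2$ and $m_1=1$. Hence $s_1b=b$ and
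$A\cong\F_2[\rho]/(1+\rho)^k$ with $k\ge3$. We need $\delta_2+\delta_3>1$. For
$k\ge5$ we have $\beta_3\le\frac14$, and for $k=4$ we have
$(\beta_2,\beta_3)=(\frac58,\frac38)$. So $k=3$, which is row~29.

Suppose that $e\ge4$ and $g_3$ is odd, and take $\rho=s_3$. The submodule
$(1+\rho)^jA$ is generated by $(1+\rho)^jb$. If $g_3^2$ had a fixed point, then
$(1+\rho)b\in(1-\rho^2)A$, and Nakayama's lemma would give $\rho=-1$. So
$\delta_3\le\frac14$, and $m_4=2$. In the same way $g_3^{2^j}$ has a fixed point
only if $(1+\rho)^{2^j-1}A=0$, in which case it is the identity. So
$\delta_3=1/\operatorname{ord}g_3$. If $d(s_1)=d(s_2)=2$, then $n\le8$ and
$g_3^4=1$. Otherwise $\delta_3>\frac32-\frac{11}8$, and again $g_3^4=1$. Thus $e=4$
and $\delta_1+\delta_2=\frac54+\frac2n$. Up to symmetry $\delta_1=\frac34$ and
$n=4d(s_2)\ge d(s_2)^2$. We get rows 30 and 31.

\subsubsection{The other dihedral groups}
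Let $\gamma$ generate the odd part of $\langle\rho\rangle$, and write
$H=H_0\oplus H_1$ with $H_0=H^\gamma$ and $H_1=[H,\gamma]$. On a simple submodule
of $H_1$, the rotations act through a group of odd order $f\geq3$, without nonzero
fixed points. If $f\ge7$, this submodule has order at least $64$. Its reduced
system then has $d(s_i)\ge8$, $m_3=1$ and $\delta_3\le\frac5{32}$. So $r=0$ for
that system, and $\Sigma\le\frac14+\frac9{16}+\frac5{32}<1$. Hence $f\in\{3,5\}$,
and the order of $\gamma$ divides $15$.

When $\gamma$ has order $3$ we use the following count.
\begin{itemize}
\item[$(*)$] Let $\chi\ne0$ lie in a submodule $H'\subseteq H_1$ of order $4$, and
let $\varphi\in H_0$. On a $\gamma$-orbit in the support of $H'$, the function
$\varphi$ is a constant $c$. There $\chi+\varphi$ has one support point if
$c=\frac12$, two if $c=0$, and three otherwise.
\end{itemize}

Let $e=3$, and suppose first that $H=H_1$. Then $n=k^2$ with $k=d(s_1)=d(s_2)$,
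and $\delta_3=\frac13+\frac2{3k^2}$. If $r\ge1$, then $r=1$, $m_1=m_2=1$ and
$\frac1k+\frac1{m_4}\ge\frac23+\frac4{3k^2}$. So $k\le4$ and $m_4=2$, which gives
rows 16 and 26. If $r=0$, exactly one of $m_1,m_2$ exceeds $1$, and $H$ consists of
all sum-zero functions from a triangle to $\frac1k\Z/\Z$. The function
$\frac18(1,2,5)$ is regular, so $k\le4$. This gives rows 15 and 23.

Now let $e=3$ and $H_0\ne0$, so that $H^Q\ne0$. We apply Lemma~\ref{lem:tools}(4)
to the four systems just found, including identity entries. Each entry has an
even number of odd cycles. So $H^Q$ is cyclic, since $C_2^2$ would require three
entries with one odd cycle each. The two entries involved are not $g_1,g_2$,
because the sign character vanishes on $A$. Counting odd cycles leaves row~15
with the entries $g_1,g_3$, and row~16 with $g_4$ and one of $g_1,g_2,g_3$. The
same lemma gives $|H^Q|\le4$ in the first case and $|H^Q|=2$ in the second. If
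$H_0=H^Q$, we get rows 17, 24, 18 and 19. If $\varphi\in H_0\setminus H^Q$, then
$\chi+\varphi$ is regular for $0\ne\chi\in H_1$. Over row~16, $(*)$ would force
$\varphi$ to be $\frac12$ on the support of $H_1$ and zero elsewhere, hence
invariant. Over row~15, it forces $\varphi$ to be $\frac12$ on the triangle and at
one pole, and zero elsewhere. Then $|H_0|=4$, and we get row~25.

Let $e>3$. We claim that $d(s_1),d(s_2)\ge4$ and $\beta_3\le\frac14$. If $5\mid e$,
this holds already on a simple submodule of order $16$. Otherwise $\gamma$ has
order $3$, $e$ is even, and $H_1$ contains a simple submodule $H'$ of order $4$.
Suppose that $z$ moves some $\varphi\in H_0$. For $0\ne\chi\in H'$, no nontrivial
rotation fixes $\chi+\varphi$, so this function has at most four support points.
The support of $H'$ consists of an even number of $\gamma$-orbits. If there are at
least four, $(*)$ makes $\varphi$ invariant. So there are two, and the remaining
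support points of $\varphi$ are poles. The values of $\varphi$ on the two triangles
are therefore distinct. By $(*)$ and the sum-zero condition they are $0$ and
$\frac12$, and exactly one pole lies in the support. Then $\chi+\varphi$ is regular
with four support points, a contradiction. So $z$ acts trivially on $H_0$, and
nontrivially on $H_1$. It follows that $|H_1|\ge16$ and $d(z),d(s_i)\ge4$.
Averaging over $\langle\gamma z\rangle$ gives
$\beta_3\le\frac16(1+\frac14+\frac4{16})=\frac14$, as claimed.

By the claim, $r=0$ and $(m_1,m_2,m_3)=(2,1,1)$ up to symmetry. Thus $H$ is an even
binary code on an $e$-gon. Write $e=fk$ with $f\in\{3,5\}$; then $f\nmid k$. The
code contains the $f$ words $\psi$ that vanish on exactly one residue class modulo
$f$. Choose $\chi\in H$ fixed by no nontrivial rotation; it has weight at most $4$.
For all but at most one $\psi$, the word $\chi+\psi$ is also fixed by no nontrivial
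rotation. So $(f-1)k\le8$. In the case of equality, $\chi$ has weight $4$ and is
supported in one residue class. This is impossible for $k=2$, and it makes $\chi$
periodic for $k=4$. Hence $e=5$, which is row~34, or $e=6$. For $e=6$, the group
$H_1$ consists of all $16$ words that are even on both triangles. The all-one word
is not in $H$, because the support of $(0,1,0,1,1,1)$ has three orbits under its
stabilizer. So $H_0=0$, which is row~37.

\subsubsection{The group $\mathsf A_4$}
We use the following remarks for both $\mathsf A_4$ and $\mathsf S_4$. The simple
modules have order $2$ or $4$. If $H^Q=0$, then $A=[A,\mathsf A_4]$. The group
$[A,\mathsf A_4]$ has order at most $d(v)D$. If $D=4$, it is a sum of two copies
of $C_2^2$, hence elementary of order at most $16$. Finally, Nakayama's lemma gives:
\begin{itemize}
\item[$(**)$] If $A$ has no simple quotient of order $4$, then $\mathsf A_4$ acts
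trivially on $\bar A=A/[A,V]$. If moreover $\bar A$ is cyclic, every generator of
the $Q$-module $A$ generates it as a $V$-module.
\end{itemize}

Let $Q=\mathsf A_4$. If $r\ge1$, then \eqref{eq:RH} forces $r=1$, $m_4=2$ and $D=4$,
and $g_1,g_2,g_3$ have fixed points. So $H^Q=0$ and $n\in\{8,16\}$. These are rows
40 and 41.

If $r=0$, there is no simple quotient of order $4$, because all $a_i$ would vanish
in it. The group $H^Q$ is cyclic, since $\Sigma\le1$ if no $g_i$ has a fixed point.
So $A_0$ exists, and we may assume that $g_2$ is odd. If $g_1$ were odd, then
$\Sigma>1$ would give $m_1=1$. Then $s_1$ inverts a generator, and $(**)$ gives
$s_1=-1$, which is absurd. So $g_3$ is odd, and each of $a_2,a_3$ generates $A$.
Hence $m_2=m_3$, and this number is $2$ because $\Sigma>1$. Thus $A$ is a quotient
of the permutation module $\F_2^4$, and we get rows 38 and 39.

\subsubsection{The group $\mathsf S_4$}
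Put $d=d(s_1)$. If $d=2$, then $[A,Q]$ has order at most $8$, so $D=4$.

\emph{Case 1: $r\ge1$.} Then \eqref{eq:RH} forces $r=1$, $m_4=2$,
$m_1=m_2=m_3=1$ and $D=4$. So $A$ is elementary,
$\delta_1+\delta_3=1+\frac2n$, and $g_1$ has a fixed point. If $H^Q=0$, then
$n\le16$. The value $n=16$ would give $d,d(v)\ge4$ and $\delta_1+\delta_3\le1$. So
$n=8$, which is row~43. If $H^Q\ne0$, it has order $2$ and $g_3$ has no fixed
point. Then $\delta_3\le\frac38$, so $d=2$ and $n\le16$. Equality must hold in both
inequalities, which is row~44.

\emph{Case 2: $r=0$, and $A$ has a simple quotient of order $4$.} In that quotient
$a_2=a_3=0$, so $m_1\ge2$. Then $\Sigma>1$ gives $m_2=m_3=1$. A character of $E$ of
order $2$ that is nonzero just on $g_1$ and $g_3$ is the sign, so $H^Q=0$.

Suppose that $D\ge16$. Then $\Sigma>1$ forces $m_1=2$ and $d(v)=2$. So $A$ is
elementary and the involutions of $V$ are transvections. They have a common axis or
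a common centre. A common axis would contradict $H^Q=0$, so $|[A,V]|=2$. The
$\mathsf S_3$-module $A/[A,V]$ is generated by the $s_1$-fixed vector $a_1$ and has
no nonzero $s_2$-fixed vector. It therefore has order $4$, contrary to $D\ge16$.

Hence $D=4$, $A$ is elementary, $n\in\{8,16\}$ and $\delta_3=\frac14+\frac2n$, with
$d(v)\ge4$ if $n=16$. These are rows 45 and 46.

\emph{Case 3: $r=0$, and $A$ has no simple quotient of order $4$.} For each
$\chi\in H^Q$ of order $2$ we have $\tilde\chi(g_2)\ne0$, since $\tilde\chi$ is not
the sign. So $H^Q$ is cyclic, $A_0$ exists, and $g_2$ is odd. Thus $a_2$ generates
$A$, and $m:=m_2\ge2$ is the exponent of $A$. From $\Sigma>1$ we get $m_1=1$.

Suppose that $g_1$ is odd. Then $\delta_1=\frac12$ and $s_1$ inverts a generator.
So $\bar A$ is cyclic and is inverted by the odd permutations. If $m=2$, then $A$
is a quotient of $\F_2V$ by $(**)$, so $D=4$ and $\delta_3=\frac14+\frac2n$. These
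are rows 47 and 48. If $m\ge4$, then $\delta_3>\frac38$, so $d(v)=2$ and
$[A,V]=[A,s_2]$ has order $4$. Hence $A\cong C_m\times C_2^2$, and \eqref{eq:RH}
gives $\delta_3=\frac12$, so $d(s_3)=4$. The actions on $[A,V]$ and $\bar A$ give
$d(s_3)\ge2\cdot\frac m2$. So $m=4$, which is row~49.

Suppose that $g_3$ is odd. If $g_3^2$ had a fixed point, we could conjugate it to
$0$. Then $s_3$ would invert a generator, and $s_3^2$ would act trivially by
$(**)$. So $\delta_3=1/(4m_3)$. It follows that $g_1$ has a fixed point and
\[
\frac1{2d}+\delta_2+\frac1{4m_3}=\frac12+\frac2n .
\]
If $m=2$ and $D\ge16$, this forces $d=4$, $m_3=1$, $D=16$ and $n=32$. Then
$|\bar A|=2$, and $(**)$ gives $n\le16$, a contradiction. If $m=2$ and $D=4$, then
either $m_3=1$ and $n=4d\ge d^2$, or $m_3=d=2$ and $n=16$. These are rows 50, 51
and 52. If $m\ge4$, then $d=2$, $m_3=1$, $D=4$ and $n=4m$, so
$A\cong C_m\times C_2^2$. The group $A/[A,Q]$ is generated by the image of $g_3$,
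which has order at most $4$. So $n\le32$, and we get rows 53 and 54.

\subsubsection{The group $\mathsf A_5$}
The two nontrivial simple $\F_2\mathsf A_5$-modules have order $16$. On each of
them $d(v)=4$ and $d(s_3)=16$. So
$(\beta_1,\beta_2,\beta_3)\le(\frac58,\frac12,\frac14)$. Hence $r=0$, $m_1=1$, and
exactly one of $m_2,m_3$ exceeds $1$. Recall that two $3$-cycles generate $Q$.

If $m_3>1$, then $A$ is generated by an $s_3$-fixed vector, so all its simple
quotients are trivial. Then $H^Q\ne0$, so $\delta_1=\frac12$ and $D=4$. But now
$A/A^Q$ has order at most $16$ and is a nontrivial simple quotient, a contradiction.

So $m_2>1$. Then $\delta_1>\frac12$, so $H^Q=0$. If $D\ge16$, then $\Sigma>1$
forces $d(v)=4$, so $A$ has only one nontrivial composition factor. This factor is
a quotient of $A$ generated by an $s_2$-fixed vector, which gives $D=4$ after all.
Hence $D=4$, and $A=[A,Q]$ has order $16$. This is row~57.

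\subsection{Mixed order}\label{sec:mixed}
Finally, let $n$ have at least two prime factors. Let $\ell$ be any prime for which
the $\ell$-torsion $H'$ of $H$ is noncyclic, and let $H''$ be a simple submodule
belonging to another prime $\ell'$. We first work in the reduced system of
$H'\oplus H''$, with dual module $A'\oplus A''$.

Take $x$ in the support of $H''$. The group $H'_x=\{\psi\in H'\mid\psi(x)=0\}$ is
nonzero. Let $0\ne\psi\in H'_x$, let $\chi\in H''$ satisfy $\chi(x)\ne0$, and put
$S=Q_{\chi+\psi}=Q_\chi\cap Q_\psi$. The characters $\tilde\chi$ and $\tilde\psi$ of
$A\rtimes S$ have coprime orders, and their sum has two branch points on $X/S$. So
they have the same two branch points, one of which is the image of $x$. Since
$\psi(x)=0$, the prime $\ell$ divides $|S_x|$. Thus an element $\tau$ of order
$\ell$ in the cyclic group $Q_x$ fixes all these $\chi$ and $\psi$. It acts trivially
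on $H''$ and on $H'_x$. By faithfulness $\tau$ is a transvection on $H'$, and
$H'_x\ne H'$.

Let $g_w$ be the entry below $x$. On $A'$ the map $g_w^{e_w/\ell}$ has a
transvection as its linear part, and its $\ell$-th power is nontrivial. This is
impossible for odd $\ell$. So $\ell=2$, and the odd part of the original group $H$
is cyclic. In particular $H''\cong C_{\ell'}$, with $Q$ acting by $\pm1$.

The cover $Y\to Z/(A''\rtimes Q)$ has degree $\ell'$ and cyclic or dihedral
monodromy. Each cycle of $g_w$ on $A'$ of length prime to $\ell'$ gives a totally
ramified point. In the dihedral case there is at most one such point. In the cyclic
case there are two, but at least one comes from the other entry that is nontrivial
on $A''$. So $g_w$ has at most one such cycle. In the reduced system of $A'$, both
$e_w$ and $m_w$ are even. By the rows already established, $g_w$ then acts on $A'$ as
a $2$-element, so it is a single cycle. This leaves rows 2 and 15 for $A'$, with
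$w=1$.

Suppose that $Q$ acts nontrivially on $H''$. As $\tau$ acts trivially there,
$Q=\bar Q\times\{\pm1\}$ with $\bar Q=C_2$ or $D_3$. For $C_2$, take a non-invariant
$\psi\in H'$. Then $\chi+\psi$ is regular, so $\psi$ has the same support as $\chi$.
This support is $Q$-stable, so $\psi$ is invariant, a contradiction. For $D_3$, the
support of $\chi$ contains the six points of $Qx$, while $|Q_{\chi+\psi}|=2$ for
$\psi\ne0$. This contradicts Lemma~\ref{lem:tools}(1).

So the action on $H''$ is trivial, and Lemma~\ref{lem:tools}(4) forces row~15,
$\ell'=3$ and the entries $g_1,g_3$. Return to the original system. Its odd part is a
cyclic $3$-group with trivial action, of order $3$ by the same lemma. Its $2$-part has
rank two and has row~15 as a quotient, so it is row~15 or row~23. The lemma excludes
row~23, where $g_1$ has type $8^2$. We get row~22, and Theorem~\ref{thm:list} is
proved.\qed

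\section{Equivariant equivalences induced by finite group actions}

\subsection{From lifted pairs to equivariant equivalences}

\begin{prop}\label{prop:construct}
For a lifted pair $(H,Q)$ there is an action of $H\rtimes Q$ on $\coh\X$ whose
equivariant category is $\coh[\X_H/Q]$.
\end{prop}

\begin{proof}
Let $\pi\colon\X\to\W=[\X/Q]$ be the quotient map. The coherent modules over the skew
group algebra $\cB=(\bigoplus_{h\in H}\pi_*\co(h))\rtimes Q$ on $\W$ are the
$Q$-equivariant coherent sheaves on $\X_H$. This algebra is strongly graded by
$H\rtimes Q$, with components $\pi_*\co(h)\,s$ and identity component $\pi_*\co$.
Tensoring with the components defines an action on the category $\coh\X$ of coherent
$\pi_*\co$-modules. Its equivariant objects are the coherent $\cB$-modules.
\end{proof}

\subsection{From equivariant equivalences to lifted pairs}
Let $G$ act on $\coh\X$. Let $N_0\subseteq N$ be the kernels of the maps from $G$ to
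$\Lp\rtimes\Aut(\X)$ and to $\Aut(\X)$. Put $\bar N=N/N_0\subseteq\Lp$ and $Q=G/N$.

\begin{prop}\label{prop:structure}
Assume that $|G|$ is invertible in $\kk$, or that $t=2$ and $|N_0||Q|$ is invertible
in $\kk$. Then $(\coh\X)^G$ is a finite product of categories $\coh[\X_H/Q']$, for
lifted pairs with $H\subseteq\bar N$ and $Q'\subseteq Q$. If $N_0=1$, there is one
factor. In that case $Q'=Q$, and $H$ is the radical of the commutator pairing
$N\times N\to\kk^\times$ of the action.
\end{prop}

\begin{proof}
Let $\pi\colon\X\to\W=[\X/Q]$, an \'etale $Q$-torsor, and write
$F_g=\cL_g\otimes s_{g*}(-)$. On $\pi_*\co$-modules, $F_g$ is the tensor product with
the invertible bimodule $\cB_g=\pi_*\cL_g$, whose right action is twisted by $s_g$.
Automorphisms of the identity functor are scalars, so the structure maps of the action
come from bimodule isomorphisms $\cB_g\otimes\cB_h\to\cB_{gh}$. They make
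$\cB=\bigoplus_g\cB_g$ an algebra on $\W$, and $(\coh\X)^G$ is the category of coherent
$\cB$-modules.

We have $\pi^*\cB_1=\prod_Q\co_\X$. The idempotent belonging to $1\in Q$ is full in
$\pi^*\cB$, and its corner algebra is $\mathcal C=\bigoplus_{g\in N}\cL_g$. On the torsor
$\X_{\bar N}$ these line bundles become trivial, and the global functions are constant.
So the pullback of $\mathcal C$ is $\co\otimes_\kk C$ for a twisted group algebra $C$ of
$N$. The descent datum is the $\bar N$-grading of $C$.

This grading is strong. Its identity component is a twisted group algebra of $N_0$,
which is semisimple by Maschke's theorem. So $C$ is graded semisimple. By the graded
Wedderburn theorem \cite{NV}, it is a product of graded matrix algebras over graded
division algebras. As $\kk$ is algebraically closed, these are twisted group algebras
$\kk^\alpha[T]$ with $T\subseteq\bar N$. The centre of $\kk^\alpha[T]$ is $\kk[H]$, where
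$H$ is the radical of the commutator pairing of $\alpha$. The algebra is free over its
centre. Its fibres are twisted group algebras of $T/H$ with nondegenerate pairing, hence
matrix algebras. So $C$ is Azumaya over a product of graded algebras $\kk[H]$.

By faithfully flat descent and Morita invariance, $\cB$ is Azumaya over its centre, and
the spectrum $\Y'$ of this centre satisfies $\Y'\times_\W\X=\coprod\X_H$. The components
of $\Y'$ are therefore of the form $[\X_H/Q']$, where $Q'$ is the stabilizer of a
component $\X_H$. Under our assumptions they are weighted projective curves.

On each component, $\cB$ is generically a matrix algebra by Tsen's theorem. Extend a
minimal left ideal at the generic point to a saturated left ideal
$\mathcal V\subseteq\cB$; this is a vector bundle. The map
$\cB\to\mathcal End(\mathcal V)$ is a homomorphism of Azumaya algebras of equal rank,
hence an isomorphism. So $(\coh\X)^G\simeq\coh\Y'$. If $N_0=1$, then
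$C=\kk^\alpha[N]$, which gives the last assertion.
\end{proof}

\subsection{Group order divisible by the characteristic}

\begin{prop}\label{prop:modular}
Suppose that $\ell=\chr\kk$ divides $|G|$ and that $(\coh\X)^G$ is hereditary. Then
$t=2$, the prime $\ell$ divides both weights, and $\ell\nmid|N_0||Q|$.
\end{prop}

\begin{proof}
Let $g\in G$ have order $\ell$ and image $(h,s)$, and put $U=\langle g\rangle$. Induction
and restriction between $(\coh\X)^U$ and $(\coh\X)^G$ are exact and adjoint, and each
object is a summand of the restriction of its induction. So $(\coh\X)^U$ is hereditary.

Suppose that $g$ fixes the isomorphism class of a sheaf $M$ with
$\operatorname{End}M=\kk$ and $\Ext^1(M,M)=0$. As $U$ is cyclic, $M$ has an equivariant
structure. The periodic resolution of $M$ by the induced object $M\otimes\kk U$ gives
$\Ext^2_U(M,M)=H^2(U,\kk)\ne0$, a contradiction. So $g$ fixes no line bundle and no simple
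sheaf at a weighted point.

If $s\ne1$, then $s$ is unipotent and has exactly one fixed point on $\mathbb P^1$. Since
$\sum_{i=0}^{\ell-1}s^ih=0$, the element $h$ is torsion, and its values sum to zero on
each free orbit. It therefore vanishes at the fixed point, and $h=h'-sh'$ for some
$h'\in\Lp$. Then $g$ fixes $\co(h')$, which is impossible. Hence $s=1$, $h$ has order
$\ell$, and $h(\lambda_i)\ne0$ for all $i$. In particular $\ell\nmid|N_0|$, and $\ell$
divides every weight.

Now $(\coh\X)^U\simeq\coh\X_{\langle h\rangle}$. Away from the weighted points,
$\X_{\langle h\rangle}$ is a curve $y^\ell=\phi$, where
$\operatorname{div}\phi=\sum c_i\lambda_i$ and $\ell\nmid c_i$. The form $d\phi/\phi$ has
$t$ simple poles, hence $t-2$ zeros. Over a zero the curve is singular, and the
skyscraper sheaf there has nonzero $\Ext^2$. So $t=2$.

Thus $\Aut(\X)$ is $\kk^\times$ or $\kk^\times\rtimes C_2$. If $\ell$ divided $|Q|$, we would
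have $\ell=2$, and some $g'\in G$ would have image $(h',s')$ with $s'$ interchanging the
weighted points. Here $h'$ is torsion, so $s'h'=-h'$ and $g'^2\in N_0$. An odd power of
$g'$ would then be an involution with nontrivial image in $Q$, which we have excluded.
\end{proof}

In particular, for $t\ge3$ the equivalences of \cite[Theorem~A]{CLRZ} require $|H|$ to be
invertible in $\kk$.

\section{Classification of equivariant equivalences}

\subsection{Weights}
Let $E$ be a finite group of order invertible in $\kk$. By Grothendieck's theorem
\cite[XIII, 2.12]{SGA}, every connected $E$-cover of $\mathbb P^1_\kk$ has inertia
generators that generate $E$ and have product $1$. Conversely, every such tuple occurs,
over any prescribed branch points.

\begin{defn}
Let $(g_w)$ be an admissible system with $|E|$ invertible in $\kk$, possibly with identity
entries. Choose distinct points $w\in\mathbb P^1_\kk$, an $E$-cover $Z$ with these inertia
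generators, and positive multiples $\nu_w$ of $e_wm_w$. Give the points of $Z$ over $w$
the weight $\nu_w/(e_wm_w)$, and call the resulting weighted curve $\mathcal Z$. The pair
$\X=[\mathcal Z/A]$, $\Y=[\mathcal Z/Q]$ is a \emph{realization} of the system.
\end{defn}

By Riemann--Hurwitz, $\X$ and $\Y$ are weighted projective lines. Over the point $w$:
\begin{itemize}
\item $\X$ has $|Q|/e_w$ points, each of weight $\nu_w/e_w$;
\item $\Y$ has one point of weight $\nu_w/c$ for each cycle of $g_w$ on $A$, where $c$ is
the length of the cycle.
\end{itemize}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{prop:construct} gives (2)$\Rightarrow$(1). Assume (1). The category
$\coh\Y$ is hereditary, so Proposition~\ref{prop:modular} gives the assertion on $|G|$ and
shows that Proposition~\ref{prop:structure} applies. Since $\coh\Y$ is connected, there is
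just one factor, and (2) follows.

Outside the excepted case, (2) implies that $|H\rtimes Q|$ is invertible, by what we have
just proved. The Galois group $A$ of $\X_H\to\X$ and the lifted group $Q$ generate
$A\rtimes Q$. The inertia generators of this group on the underlying curve of $\X_H$ form a
system, which is admissible because $\X$ and $\Y$ have genus zero. Taking for $\nu_w$ the
weights of $[\X/Q]$ gives (3). Conversely, in a realization the map $\mathcal Z\to\X$ is a
connected abelian \'etale cover. So $\mathcal Z=\X_H$ with $H$ dual to $A$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
The classification is Theorem~\ref{thm:list}. In the excepted case of Theorem~A the group
$H$ is cyclic. Otherwise $H\cong A$ as a group, and reduction does not change $A$. In
characteristic zero every admissible system has a realization.
\end{proof}

Proposition~\ref{prop:structure} and Lemma~\ref{lem:genus} also give a test for an
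individual action.

\begin{cor}
Let $G$ act on $\coh\X$ with $N_0=1$ and $|G|$ invertible in $\kk$, and let $(H,Q)$ be its
lifted pair. Then $(\coh\X)^G$ belongs to a weighted projective curve whose underlying
curve has genus
\[
\tfrac12\sum_{\chi\in(H\setminus0)/Q}(\mu(\chi)-2),
\]
where $\mu$ is computed in the spherical system of $\X_H\to[\X/Q]$. This is a weighted
projective line if and only if $\mu(\chi)=2$ for all $\chi\ne0$.
\end{cor}

For degree-shift actions we have $Q=1$, and $\mu(\chi)$ is the number of nonzero
coefficients $l_i$ in the normal form of $\chi$. We recover the criterion of \cite{CLRZ}
and, after counting the pairs $(\chi,i)$, the genus formula of \cite{DRZ}.

\begin{exm}
Let $\chr\kk=0$, take $\nu_w=e_wm_w$, and use exponents for repeated weights. Rows 27, 54
and 57 give
\[
(5^3)\xrightarrow{\ C_5^2\rtimes D_3\ }(2^6,3),\qquad
(8^8)\xrightarrow{\ (C_8\times C_2^2)\rtimes\mathsf S_4\ }(2^{16},3),\qquad
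(2^{20})\xrightarrow{\ C_2^4\rtimes\mathsf A_5\ }(2^4,3^2,5),
\]
where an arrow labelled $G$ stands for an equivalence $(\coh\X)^G\simeq\coh\Y$. The weighted
points of $\X$ are the vertices of a triangle, a cube and a dodecahedron. The intermediate
curves $\X_H$ have genus $6$, $81$ and $65$; the first is the Fermat quintic.
\end{exm}

\end{document}
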